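# One fixed point suffices: a short proof that free products of cyclic groups are freely telescopic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T\not\cong C_2*C_2$ be a free product of finitely many, and at least two, non-trivial cyclic groups. Bottinelli, Grave de Peralta and Kolpakov proved that every finite group is isomorphic to $N_T(H)/H$ for a free subgroup $H$ of finite index, and that there are superexponentially many such $H$. We prove both statements by one short elementary construction. It also gives the optimal constant in the exponent.

## 1. Introduction

Let $T=\ast_{s\in S}\langle s\rangle$ be a free product of finitely many cyclic groups, where the *standard generator* $s$ has order $o(s)\in\{2,3,\dots,\infty\}$. With $1/\infty=0$, put

$$\mu=\mu(T)=-1+\sum_{s\in S}\Bigl(1-\frac1{o(s)}\Bigr).$$

We assume that $|S|\ge2$ and $T\not\cong C_2*C_2$. This is equivalent to $\mu>0$.

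For a finite group $\Gamma$, let $f(d)$ be the number of conjugacy classes of free subgroups $H\le T$ of index at most $d$ with $N_T(H)/H\cong\Gamma$. The two main theorems of Bottinelli, Grave de Peralta and Kolpakov [2] are as follows.

**Theorem A.** *The group $T$ is freely telescopic: every finite group $\Gamma$ is isomorphic to $N_T(H)/H$ for some free subgroup $H$ of finite index.*

**Theorem B.** *For every finite group $\Gamma$ there are $A>1$ and $B>0$ such that $f(d)\ge A^{Bd\log d}$ for all large $d$.*

We prove one statement that contains both.

**Theorem 1.** *There is an integer $m\geq1$, depending only on $T$, with the following property. Let $n\ge3$, and let $\Gamma$ be a finite group generated by at most $n$ elements. Then $T$ has at least $\bigl((n-2)!\bigr)^{\mu m}$ pairwise non-conjugate free subgroups $H$ of index $mn|\Gamma|$ with $N_T(H)/H\cong\Gamma$.*

Theorem A is immediate. For Theorem B, take $n=\lfloor d/(m|\Gamma|)\rfloor$ with $d$ large. Since $\log (n-2)!=n\log n+O(n)$, we get

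$$\log f(d)\ \ge\ \frac{\mu}{|\Gamma|}\,d\log d-O(d).\tag{1}$$

So Theorem B holds with $A=e$ and any positive $B<\mu/|\Gamma|$. Throughout, implied constants depend only on $T$ and $\Gamma$.

### Earlier proofs

Cori and Machì [4] realised every finite group as the automorphism group of an oriented map or hypermap. Three more general arguments are known.

* The proof in [2] replaces the vertices and edges of a Cayley graph of $\Gamma$ by pieces of Schreier graphs, and shows that this preserves the automorphism group. It treats $C_p*C_q$ and $C_2*C_2*C_2$, and then inducts on the number of factors using Kurosh's theorem. Theorem B requires a further graph construction and its enumeration.

* Jones [6, Theorem 3] gives the shortest earlier existence proof that I know. It covers hyperbolic triangle groups and extended triangle groups, which include the two base cases above. He takes $H$ to be normal in a suitable maximal subgroup. For free groups this is elementary [6, Theorem 10]. In the presence of torsion he uses Dirichlet's theorem on primes, a theorem on generating $\mathrm{PSL}_2(\ell)$ by elements of prescribed orders, and the subgroup theory of Fuchsian and non-Euclidean crystallographic groups. He obtains infinitely many conjugacy classes, but not Theorem B.

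* Belolipetsky and Lubotzky [1, Theorem 3.1] realise every finite group as $N_G(H)/H$, with $H$ of finite index, whenever $G$ is finitely generated and virtually maps onto a non-abelian free group. Their proof is non-constructive and uses results on subgroup growth and pro-$p$ groups.

The results of [1] and [6] also apply to groups not considered here.

### What is new

We write down one finite action of $T$, independent of $\Gamma$ and $d$, in which a word $y$ of length two or three has exactly one fixed point. The stabiliser of that point is free, and $y$ belongs to a basis of it. This reduces both theorems to a few lines inside a free group.

The proof needs no graph substitution, no induction on the factors and no separate construction for counting. It also needs no maximal subgroups, primes or finite simple groups. Its only prerequisites are covering spaces and fundamental groups of graphs [5, §§1.3, 1.A]. Sections 2 and 3 are the whole proof. Section 4 shows that (1) is sharp, which to my knowledge is also new.

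Several ingredients are borrowed. Controlling symmetries by a uniquely recognisable point is a familiar device: it appears as the "roots" of [2], and as a unique vertex of degree one in [6, Remark 11] and [3]. Choosing an epimorphism so that a prescribed element lies in its kernel is as in [6, Proposition 8]. Lemma 3 is a standard covering argument. Counting subgroups through permutation actions, with one generator acting as a full cycle, is standard in subgroup growth [8].

## 2. Two lemmas

Groups act on the right. Call an action of a free product of cyclic groups *admissible* if, for each standard generator $s$ of finite order, all cycles of $s$ have length exactly $o(s)$.

**Lemma 2.** *The group $T$ has an admissible action on a finite set in which some product $y$ of two or three distinct standard generators has exactly one fixed point.*

*Proof.* Put $p_s=o(s)$ if this is finite, and $p_s=3$ otherwise. We let each $s$ act with all cycles of length $p_s$. The number of points will be divisible by every $p_s$, so we need only specify the generators occurring in $y$.

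Suppose first that $p:=p_a\ge3$ for some $a\in S$. Choose $b\in S\setminus\{a\}$ and put $q=p_b$. Let $N>q$ be a common multiple of all the $p_s$. Colour the points $1,\dots,pN$, in order, with the colours

$$1;\quad \underbrace{1,2,\dots,N;\quad\dots;\quad 1,2,\dots,N}_{p-1\text{ runs}};\quad 2,\dots,N.$$

Each colour occurs $p$ times. Also cut the points into blocks of $q$ consecutive integers. Apart from the pair $\{1,2\}$, two points of the same colour are at distance at least $N-1\ge q$, so they lie in different blocks.

Let $a$ cycle each colour class in increasing order, and let $b$ cycle each block in decreasing order. Then $y=ab$ fixes the point $1$. Conversely, if $x\cdot ab=x$, then $x$ and $x\cdot a$ are distinct points with the same colour and the same block. Hence $\{x,x\cdot a\}=\{1,2\}$. As $p\ge3$, we have $2\cdot a=N+2$, so $x=1$.

Otherwise all standard generators have order $2$, and there are at least three of them. Let three of them act on eight points by

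$$a=(1\,2)(3\,4)(5\,6)(7\,8),\quad b=(2\,3)(4\,5)(6\,7)(8\,1),\quad c=(1\,3)(2\,6)(4\,5)(7\,8).$$

Then $y=abc$ acts as $(1)(2\,7\,3\,4\,6\,5\,8)$. ∎

**Lemma 3.** *Let $G$ be a free product of finitely many non-trivial cyclic groups, acting transitively and admissibly on $m$ points. Suppose that a non-empty product $y$ of distinct standard generators fixes a point $x$. Then the stabiliser $G_x$ is free, with a basis consisting of $y$ and $\mu(G)\,m$ further elements.*

*Proof.* The group $G_x$ is the fundamental group, based at $x$, of the corresponding cover of the presentation complex of $G$. The vertices of this cover are the $m$ points. There is an edge $v\to v\cdot s$ for each point $v$ and each standard generator $s$. By admissibility, if $o(s)<\infty$, then each $s$-cycle bounds $o(s)$ discs, each attached once around it. Keeping just one disc per cycle does not change the fundamental group.

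The word $y$ spells a closed path $\gamma$ at $x$ that uses each label at most once. Each disc has at least two boundary edges, all with the same label, and no two discs share an edge. So we can collapse each disc across an edge not on $\gamma$. This leaves a connected graph containing $\gamma$, with $m$ vertices and $m\sum_s(1-1/o(s))$ edges. Thus $G_x$ is free of rank $1+\mu(G)\,m$.

The closed path $\gamma$ traverses its first edge exactly once. That edge is therefore not a bridge, and some spanning tree avoids it. In the basis of $G_x$ given by this tree, $y=uw$, where $u$ is the basis element belonging to that edge and $w$ is a word in the others. Replacing $u$ by $y$ gives the required basis. ∎

## 3. Proof of Theorem 1

If a group $G$ acts on a set, and $y\in G$ has exactly one fixed point $x$, then for all $g\in G$,

$$gyg^{-1}\in G_x\ \Longrightarrow\ g\in G_x.\tag{2}$$

Indeed, the left side says that $y$ fixes $x\cdot g$. We now construct a chain $T\ge F\ge K\ge H$.

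**The subgroup $F$.** Take the action and the element $y$ of Lemma 2. Let $F$ be the stabiliser of the fixed point of $y$, and put $m=[T:F]$. Apply Lemma 3 to the orbit of this point. It shows that $\mu m$ is an integer, positive because $\mu>0$, and that $F$ has a free basis

$$y,\ t,\ z_1,\ \dots,\ z_{\mu m-1}.$$

**The subgroups $K$.** Let $F$ act on $\mathbb Z/n$ as follows: $t$ acts by $i\mapsto i+1$, the element $y$ acts by any $(n-1)$-cycle fixing $0$, and the remaining basis elements act by arbitrary permutations. The number of choices is

$$(n-2)!\,(n!)^{\mu m-1}\ \ge\ \bigl((n-2)!\bigr)^{\mu m}.$$

Let $K$ be the stabiliser of $0$, so that $[T:K]=mn$. Different choices give different subgroups $K$, because $g\in F$ sends $i$ to $j$ exactly when $t^igt^{-j}\in K$.

Since $n\ge3$, the only fixed point of $y$ in $\mathbb Z/n$ is $0$. Applying (2) first to $F\le T$ and then to $K\le F$, we obtain, for all $g\in T$,

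$$gyg^{-1}\in K\ \Longrightarrow\ g\in K.\tag{3}$$

**The subgroups $H$.** Apply Lemma 3 again, now to $F$ with the above basis as its standard generators. Here $\mu(F)=\mu m$, and every action is admissible. So $K$ has a free basis consisting of $y$ and $\mu mn\ge n$ further elements.

For each $K$, choose an epimorphism $K\to\Gamma$ by sending $y$ to $1$ and the other basis elements onto a generating set of $\Gamma$. Let $H$ be its kernel. Then $H$ is free, has index $mn|\Gamma|$ in $T$, and contains $y$.

Clearly $K\le N_T(H)$. Conversely, if $g\in N_T(H)$, then $gyg^{-1}\in H\le K$, so $g\in K$ by (3). Hence

$$N_T(H)/H=K/H\cong\Gamma.$$

Finally, let $H,H'$ come from $K,K'$, and suppose that $H=gH'g^{-1}$ with $g\in T$. Taking normalisers gives $K=gK'g^{-1}$. As $y\in K'$, (3) gives $g\in K$, and so $K'=K$. Thus different choices give non-conjugate subgroups $H$. ∎

## 4. Complements

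Nothing in this section is needed for the proofs above.

### The exponent is sharp

**Proposition 4.** *For every finite group $\Gamma$, as $d\to\infty$,*

$$\log f(d)=\frac{\mu}{|\Gamma|}\,d\log d+O(d).$$

*Proof.* By (1), only the upper bound remains.

A permutation $\sigma$ of $\{1,\dots,j\}$ is determined by the set $R$ of least elements of its cycles together with its values outside $R$. Indeed, these values describe disjoint paths, and closing each path recovers $\sigma$. If $\sigma^p=1$, then $|R|\ge j/p$, so there are at most $2^jj^{(1-1/p)j}$ such permutations. With $p=\infty$, the same expression bounds the number of all permutations.

Therefore $T$ has at most $2^{|S|j}j^{(1+\mu)j}$ actions on $\{1,\dots,j\}$. Each subgroup of index $j$ is the stabiliser of $1$ in $(j-1)!$ of them. So $T$ has at most $j^{\mu j}e^{O(j)}$ subgroups of index $j$.

Such a subgroup is generated by at most $|S|j$ elements, since its covering complex has that many edges. It therefore has at most $|\Gamma|^{|S|j}$ normal subgroups with quotient isomorphic to $\Gamma$. Every $H$ counted by $f(d)$ arises in this way from its normaliser, which has index $j\le d/|\Gamma|$. Summing over these $j$ gives the upper bound. ∎

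### Maps and related objects

By the standard dictionary ([7]; [2, §§1, 7]), for the groups below $f(d)$ counts isomorphism classes of connected oriented objects with at most $d$ darts and automorphism group $\Gamma$. Their number is thus $d^{\mu d/|\Gamma|}e^{O(d)}$, with $\mu$ as follows.

| Objects | $T$ | $\mu$ |
|---|---|---|
| maps | $\mathbb Z*C_2$ | $1/2$ |
| hypermaps | $\mathbb Z*\mathbb Z$ | $1$ |
| $(p,q)$-hypermaps, $p\ge3$, $q\ge2$ | $C_p*C_q$ | $1-1/p-1/q$ |
| pavings | $C_2*C_2*C_2$ | $1/2$ |
| constellations of length $k\ge3$ | free of rank $k-1$ | $k-2$ |

One cannot replace "at most $d$" by "exactly $d$" for all large $d$, since $|\Gamma|$ divides the number of darts.

### Infinitely many factors

Like [2], we have taken $S$ to be finite. If $S$ is infinite, then $T$ is freely telescopic if and only if the finite orders $o(s)$ are bounded.

Suppose they are bounded. Then the proof of Lemma 2 is unchanged. The graph in Lemma 3 has finitely many vertices and infinitely many edges, and the same proof gives an infinite basis containing $y$. The construction of Section 3 then applies, with infinitely many $z_i$.

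Conversely, suppose that $T$ has a free subgroup of finite index $d$. Every finite factor acts freely on its $d$ cosets, so every finite $o(s)$ divides $d$.
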